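\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,titlesec}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\titleformat*{\section}{\normalsize\bfseries\filcenter}
\titleformat*{\subsection}{\normalsize\bfseries}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\stp}{\mathfrak f}
\newcommand{\thk}{\mathfrak g}
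\newcommand{\cocore}{\mathfrak u}
\newcommand{\HF}{HF^\bullet}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Ddg}{D^b_{\mathrm{dg}}\Coh(\check X_\Sigma)}

\begin{document}

\title{\normalsize\textbf{Homological mirror symmetry for toric varieties from nef Lagrangian sections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short Floer-theoretic proof of homological mirror symmetry for smooth projective toric varieties, in the form established by Hanlon and Hicks: tropical Lagrangian sections generate the partially wrapped Fukaya category and are mirror to line bundles. The only Floer groups we compute lie in degree zero and are spanned by continuation elements. Generation is proved first, by shrinking a round sphere, and it then determines the rest of the $A_\infty$ structure. The proof uses no Morse trees, microlocal sheaves or Lagrangian correspondences.
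\end{abstract}

\section{Introduction}

Homological mirror symmetry \cite{Kon95} describes coherent sheaves on a variety by Lagrangian submanifolds of a mirror space. For the toric variety $\check X_\Sigma$ of a fan $\Sigma$, the mirror is $(\CC^*)^n=T^*T^n$ with the stop $\stp_\Sigma$ of Fang, Liu, Treumann and Zaslow \cite{FLTZ11}. A support function $F$ on $\Sigma$ gives an object on each side. One is the line bundle $\cO(F)$. The other is the tropical Lagrangian section $L(F)$, the graph of the gradient of a smoothing of $F$. The known proofs of the equivalence follow two routes.

The first route is Floer-theoretic. Abouzaid computed the Floer cohomology of the sections mirror to powers of an ample bundle \cite{Abo06}. He then computed the whole $A_\infty$ category of sections, passing from holomorphic polygons to Morse trees and from there to \v Cech cochains \cite{Abo09}. Hanlon carried this computation over to the monomially admissible Fukaya--Seidel category \cite{Han19}. Hanlon and Hicks \cite{HH22} completed the proof. They compared monomially admissible with partially wrapped Floer theory, and they proved generation by an induction that uses Lagrangian surgeries, cobordisms and correspondences. This route is extended to toric stacks in \cite[Appendix A]{BHH26}.

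The second route identifies coherent sheaves with constructible sheaves on $T^n$ \cite{Bon06,FLTZ11}. There are several proofs of this identification, among them \cite{Kuw20,Zho19} and the short argument of Shende \cite{She22}. To reach the Fukaya category, one adds the comparison theorem of Ganatra, Pardon and Shende \cite{GPS24a}.

We show that neither the chain-level computation nor the comparison with sheaves is needed.

\subsection{Statement of results}

Our goal is the following theorem, which combines the generation and mirror symmetry statements of \cite[Section 1.1]{HH22}.

\begin{mainthm}[Restatement of Theorems \ref{thm:generation} and \ref{thm:hms}]\label{main}
Let $\check X_\Sigma$ be a smooth projective toric variety. The tropical Lagrangian sections generate $\cW((\CC^*)^n,\stp_\Sigma)$, and there is a quasi-equivalence
\[ \Tw\cW((\CC^*)^n,\stp_\Sigma)\simeq \Ddg \]
taking $L(F)$ to $\cO(F)$ for every support function $F$.
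\end{mainthm}

The proof has three steps. First, if $\cO(G-F)$ is nef, the morphisms from $L(F)$ to $L(G)$ have a basis of continuation elements. These lie in degree zero and multiply like monomials. Second, the sections generate, and they still do so if we keep only those more negative than a given one. Third, a complex built from the morphisms of the first step can therefore be tested for vanishing by mapping very negative sections into it. This test involves only the groups already computed, so it gives the same answer on both sides of the mirror. It follows that the two categories are the same quotient of one category of complexes.

From symplectic geometry we use only the general properties of partially wrapped categories listed in Section \ref{subsec:wrapped}. No earlier mirror symmetry result enters the proof of Theorem \ref{main}. Combining it with Hanlon's description of the monomially admissible category gives the embedding theorem of \cite{HH22}, with no comparison of holomorphic curves.

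\begin{maincor}[Restatement of Corollary \ref{cor:embedding}]
For a monomial division $\Delta$ adapted to $\Sigma$, the category $\mathcal F^s_\Delta$ of monomially admissible sections embeds fully faithfully in $\cW((\CC^*)^n,\stp_\Sigma)$.
\end{maincor}

\begin{rem}
The tool for generation in \cite{HH22} is a Lagrangian correspondence mirror to the inclusion of a toric divisor. We bypass this correspondence and do not reprove the results about it.
\end{rem}

\begin{rem}
Several ingredients are borrowed, although we prove them here in the form we need. The smoothing formula, the wrapping of a section towards its piecewise linear limit, and the thickening of the stop before twisting come from \cite[Section 3]{HH22}. Proposition \ref{prop:nef} is a version of the computation in \cite{Abo06}. Generation by small spheres adapts an argument of \cite[Section 5]{GPS24a}. These spheres are identified with tropical sections in \cite[Proposition 2.6]{HHH26}, following \cite{BHH26}, and the sheaf-theoretic counterpart is in \cite{Zho19}. The algebra in Section \ref{sec:equivalence} is modelled on the ample sequences of Bondal and Orlov \cite{BO01}. That a homogeneous coordinate ring constrains higher products was shown by Polishchuk \cite{Pol03}.

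Closest in spirit is the third proof in the recent paper of Hanlon, Hicks and Huang \cite{HHH26}, which also needs only degree zero Floer groups. It concerns the stop mirror to the Cox category, where the generators form a tilting collection. On $\check X_\Sigma$ itself a tilting collection of line bundles need not exist \cite{HP06}. What we add is the third step above, which lets generation take the place of a tilting collection or a chain-level computation.
\end{rem}

\subsection{Outline}

Section \ref{sec:background} fixes notation and states the results we quote. Sections \ref{sec:sections}, \ref{sec:generation} and \ref{sec:equivalence} carry out the three steps in order. Section \ref{sec:applications} gives two consequences.

\section{Background}\label{sec:background}

Categories are linear over $\CC$, and $\Hom$ denotes the graded cohomology of a morphism complex. A set of objects \emph{generates} if every object is obtained from it, up to isomorphism, by finitely many shifts and cones.

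\subsection{Partially wrapped Fukaya categories}\label{subsec:wrapped}

Let $X$ be the cotangent bundle of a torus, with Liouville form $\lambda$. All Lagrangians are exact, conical at infinity, graded and spin. An isotopy $L_t$ is \emph{positive} if $\lambda(\partial_tL_t)>0$ near infinity. A \emph{stop} is a closed subset $\stp\subset\partial_\infty X$. It is \emph{mostly Legendrian} if it is a Legendrian submanifold away from a closed subset of smaller dimension. We use the following results of Ganatra, Pardon and Shende.

\begin{description}
\item[(W1) Continuation] \cite[Section 3.3]{GPS20}.
Lagrangians $L,K$ that are disjoint at infinity have Floer cohomology $\HF(L,K)$. A positive isotopy $L\rightsquigarrow L^+$ with ends disjoint at infinity has a \emph{continuation element} in $HF^0(L^+,L)$. For a short isotopy this is the unit of $\HF(L^+,L)\cong H^\bullet(L)$. It is invariant under homotopy of positive isotopies, and concatenation gives the product. If the isotopy stays disjoint from $K$ at infinity, multiplication by it is an isomorphism $\HF(L,K)\to\HF(L^+,K)$.

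\item[(W2) Wrapping] \cite[Sections 3.4--3.5]{GPS20}, \cite[Section 2]{GPS24b}.
The objects of $\cW(X,\stp)$ are the Lagrangians that avoid $\stp$. Compatibly with products,
\[ \Hom(L,K)=\varinjlim \HF(L^+,K), \]
where the limit runs over \emph{wrappings}, that is, positive isotopies $L\rightsquigarrow L^+$ avoiding $\stp$. In particular, any positive isotopy between objects gives a continuation morphism, even if it crosses $\stp$. An isotopy avoiding $\stp$ gives an isomorphism, which is the continuation morphism when the isotopy is positive. A one-parameter family of wrappings is cofinal if its boundary eventually leaves every compact subset of $\partial_\infty X\setminus\stp$. Inclusions $\thk\supset\stp$ give compatible functors $\cW(X,\thk)\to\cW(X,\stp)$, which fix objects and induce the natural maps of direct limits.

\item[(W3) Linking disks] \cite[Theorems 1.10, 1.13, 1.14 and Lemma 2.3]{GPS24b}.
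Let $\stp$ be mostly Legendrian. Each smooth Legendrian point $x\in\stp$ has a linking disk $\cocore(x)$. These disks and the cotangent fibers avoiding $\stp$ generate $\cW(X,\stp)$. A positive isotopy $L\rightsquigarrow L^+$ that crosses $\stp$ just once, transversely at $x$, gives an exact triangle $L^+\to L\to\cocore(x)$. After a small perturbation with fixed ends, any positive isotopy between objects meets $\stp$ only in finitely many such crossings.
\end{description}

\subsection{Support functions and line bundles}

Let $\Sigma$ be a smooth projective fan in $\RR^n$, and let $A\subset\ZZ^n$ be the set of primitive generators of its rays. We use the dot product to view points of $\RR^n$ as linear functions, and write $M=\ZZ^n$ for the character lattice. A \emph{support function} is a function $F:\RR^n\to\RR$ that is linear on each cone and integral on $A$. Its values on $A$ may be chosen freely. Its line bundle is $\cO(F)=\cO(-\sum_\alpha F(\alpha)D_\alpha)$. Define a preorder by
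\[ F\preceq G\quad\Longleftrightarrow\quad F-G\text{ is convex}. \]
Here convex has its usual meaning, which is opposite to that of \cite{CLS11}. We need three standard facts.

\begin{description}
\item[(T1)] The monomials $\chi^m$ with $m\in M$ and $F+m\ge G$ form a basis of $\Hom^0(\cO(F),\cO(G))$. If $F\preceq G$, then $\cO(G-F)$ is globally generated and has no higher cohomology \cite[Proposition 4.3.3, Theorems 6.1.7 and 9.2.3]{CLS11}.
\item[(T2)] Every finite set of support functions has a lower bound for $\preceq$. Indeed, projectivity provides a strictly convex support function, and a large multiple of it will do.
\item[(T3)] Line bundles generate $\Ddg$. This is Hilbert's syzygy theorem applied to graded modules over the Cox ring \cite[Section 5.3]{CLS11}.
\end{description}

\subsection{The FLTZ stop}

From now on $X=(\RR^n/M)\times\RR^n\cong(\CC^*)^n$, with coordinates $(p,u)$ and $\lambda=u\cdot dp$. Thus angles are measured in units of $2\pi$. Let $S$ be the unit sphere, so that $\partial_\infty X=(\RR^n/M)\times S$. Let $U_\alpha$ be the open star of $\alpha\in A$, which consists of the $u$ whose smallest cone contains $\alpha$. Every $u\neq0$ is a positive combination of the $\alpha$ with $u\in U_\alpha$. The stop is
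\[ \stp_\Sigma=\{(p,u)\in\partial_\infty X\;:\;p\cdot\alpha\in\ZZ\text{ whenever }u\in U_\alpha\}=\bigcup_{\sigma\in\Sigma}\sigma^\perp\times(\sigma\cap S). \]
It is a Legendrian submanifold away from the sets $\sigma^\perp\times(\partial\sigma\cap S)$, so it is mostly Legendrian. We abbreviate $\cW=\cW(X,\stp_\Sigma)$.

\section{Conical Lagrangian sections}\label{sec:sections}

\subsection{Construction and wrapping}

A \emph{potential} is a smooth function $H:\RR^n\to\RR$ that is positively homogeneous of degree one on $\{|u|\ge1\}$. Its gradient is bounded, and Euler's identity $u\cdot\nabla H=H$ holds for $|u|\geq 1$. The section
\[ L_H=\{(\nabla H(u),u)\;:\;u\in\RR^n\}\subset X \]
is an exact Lagrangian, conical at infinity. It is contractible and transverse to the torus fibers, so it has a canonical grading and spin structure. Note that $L_{H+m}=L_H$ for $m\in M$. By Euler's identity, a path of potentials $H_t$ gives a positive isotopy exactly when $\partial_tH_t>0$ on $S$.

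Write $\partial_\alpha H=\alpha\cdot\nabla H$. Fix compact sets $C_\alpha\subset U_\alpha\cap S$ that cover $S$, and a potential $r>0$ with $r(u)=|u|$ for $|u|\ge1$.

\begin{df}
The \emph{defects} of a potential $H$ relative to a support function $F$ are the values of $F(\alpha)-\partial_\alpha H$ on $C_\alpha$, for $\alpha\in A$. We call $H$ a \emph{model} for $F$ if its defects lie in $(0,1)$ and $H<F$ on $S$.
\end{df}

The models for $F$ form a convex set. Their sections avoid $\stp_\Sigma$, since their defects are not integers. To construct models we smooth $F$.

\begin{lem}\label{lem:smoothing}
There are potentials $F^\eps$, smooth in $\eps>0$ and additive in the support function $F$, with the following properties as $\eps\to0$.
\begin{enumerate}
\item[(i)] On $S$, we have $F^\eps=F+O(\eps)$ and $\partial_\eps F^\eps=O(1)$.
\item[(ii)] On each compact subset of $U_\alpha$, we have $\partial_\alpha F^\eps=F(\alpha)+O(\eps)$.
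\item[(iii)] If $F$ is convex, then $\partial_\alpha F^\eps\le F(\alpha)+O(\eps)$ uniformly on $\RR^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a smooth probability density $\eta$ supported in the unit ball, and put
\[ F^\eps(u)=\int F(u+\eps r(u)x)\,\eta(x)\,dx. \]
The substitution $y=u+\eps r(u)x$ shows that this is smooth in $(u,\eps)$. It is homogeneous where $r$ is. Since $F$ is Lipschitz, (i) holds and we may differentiate under the integral. As $\nabla r$ is bounded,
\[ \partial_\alpha F^\eps(u)=\int(\partial_\alpha F)(u+\eps r(u)x)\,\eta(x)\,dx+O(\eps) \]
uniformly in $u$. On $U_\alpha$ we have $\partial_\alpha F=F(\alpha)$, which gives (ii). A convex $F$ is subadditive, so $\partial_\alpha F\le F(\alpha)$ almost everywhere, which gives (iii).
\end{proof}

Smoothing the support function that equals $1$ on $A$, we fix a potential $\rho$ with $\rho>0$ on $S$ and $|\partial_\alpha\rho-1|<1/4$ on each $C_\alpha$.

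\begin{lem}\label{lem:cofinal}
Let $0<s<1/2$, and let $\eps$ be small enough in terms of $s$ and $F$. For $0<t\le1$, the potential
\[ H_t=F^{t\eps}-ts\rho \]
is a model for $F$ with defects in $(ts/2,\,3ts/2)$. As $t$ decreases to $0$, these models converge to $F$ uniformly on $S$, and their sections form a cofinal wrapping.
\end{lem}

\begin{proof}
By Lemma \ref{lem:smoothing}(ii), the defects are $ts\,\partial_\alpha\rho+O(t\eps)$. By part (i), on $S$ we have $H_t\to F$ and $\partial_tH_t=O(\eps)-s\rho<0$. Hence $H_t<F$ on $S$, and decreasing $t$ is a positive isotopy. Let $(p,u)$ be a limit point of the $\partial_\infty L_{H_t}$ as $t\to0$. If $u\in U_\alpha$, then part (ii), applied to a compact neighborhood of $u$, gives $p\cdot\alpha\in\ZZ$. So $(p,u)\in\stp_\Sigma$, and the wrapping is cofinal by (W2).
\end{proof}

Suppose that $L_H$ and $L_K$ avoid the stop and that $H>K$ on $S$. The straight path from $K$ to $H$ gives a continuation morphism $c(H,K)\in\Hom^0(L_H,L_K)$. Positive paths of potentials with given ends form a convex set, so (W1) gives
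\begin{equation}\label{eq:compose}
c(K,J)\,c(H,K)=c(H,J).
\end{equation}
Also $c(H+m,K+m)=c(H,K)$ for $m\in M$, since the two isotopies coincide.

If $H>K$ are models for the same $F$, then $c(H,K)$ is invertible by (W2). By Lemma \ref{lem:cofinal}, any two models for $F$ lie below a third. So the sections of all models for $F$ are canonically isomorphic. We call this object the \emph{tropical Lagrangian section} $L(F)$.

\begin{rem}
The section $L^\delta(F)$ of \cite{HH22} is built to be the graph of a potential with small positive defects. The straight path from that potential to a model keeps the defects in $(0,1)$. Thus the two definitions give isomorphic objects.
\end{rem}

\subsection{Floer cohomology of nef pairs}

Suppose that $F+m\ge G$, and let $K$ be a model for $G$. Since $K<F+m$ on $S$, Lemma \ref{lem:cofinal} gives a model $H$ for $F$ with $H+m>K$ on $S$. Define
\[ c_m=c(H+m,K)\in\Hom^0(L(F),L(G)). \]
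By \eqref{eq:compose}, this does not depend on the models, and composable morphisms of this form satisfy
\begin{equation}\label{eq:monomials}
c_{m'}\,c_m=c_{m+m'}.
\end{equation}

\begin{prop}\label{prop:nef}
If $F\preceq G$, then the $c_m$ with $F+m\ge G$ form a basis of $\Hom(L(F),L(G))$.
\end{prop}

\begin{proof}
Take $0<\eps\ll s\ll1$, and use the models $H=F^\eps-s\rho$ and $K=G^\eps-3s\rho$. Along the cofinal wrapping $H_t$ of Lemma \ref{lem:cofinal} the defects lie in $(0,3s/2)$, while those of $K$ lie in $(3s/2,1)$. Hence $\partial_\alpha(H_t-K)\notin\ZZ$ on $C_\alpha$, and the wrapping stays disjoint from $L_K$ at infinity. By (W1) and (W2),
\[ \Hom(L(F),L(G))=\HF(L_H,L_K). \]
The intersection points are the critical points of the functions
\[ f_m=H+m-K=(F-G)^\eps+m+2s\rho,\qquad m\in M. \]
We make them transverse by a $C^1$-small change of $K$ inside the unit ball, which does not affect the inequalities below. Holomorphic strips lift to the universal cover of $X$, so they preserve $m$. Thus $\HF(L_H,L_K)=\bigoplus_m\HF_m$.

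Suppose that $F+m\not\ge G$. Then $(F+m-G)(\alpha)\le-1$ for some $\alpha\in A$. Since $F-G$ is convex, Lemma \ref{lem:smoothing}(iii) gives
\[ \partial_\alpha f_m\le-1+O(\eps)+O(s)<0 \]
on all of $\RR^n$, with constants independent of $m$. So $f_m$ has no critical points, and $\HF_m=0$.

Suppose that $F+m\ge G$. Then $f_m>0$ on $S$ by Lemma \ref{lem:smoothing}(i), and $c_m$ is the continuation element of the path $K_\tau=K+\tau f_m$, $0\le\tau\le1$. Pass to the finite cover $(\RR^n/\ell M)\times\RR^n$ with $\ell>\sup|\nabla f_m|$. For $\tau>0$, the sections of $K_\tau$ and $K$ in this cover meet only at critical points of $f_m$. In particular they are disjoint at infinity, because $u\cdot\nabla f_m=f_m>0$ on $S$. For small $\tau$, their Floer cohomology is $H^\bullet(\RR^n)=\CC$, spanned by the continuation element. By (W1) the same holds at $\tau=1$, where the group is $\HF_m$. Holomorphic triangles also lift, so this continuation element projects to $c_m$. Hence $c_m$ is a basis of $\HF_m$.
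\end{proof}

\section{Generation by tropical sections}\label{sec:generation}

\subsection{Linking disks}

For $p\in\RR^n$, let $\ceil p$ be the support function with values $\ceil{p\cdot\alpha}$ on $A$. Up to adding elements of $M$ there are finitely many of these. Their line bundles form the Bondal--Thomsen collection \cite{Bon06}. On $\mathbb P^n$, for example, they are $\cO,\cO(-1),\dots,\cO(-n)$.

Let $A_p=\{\alpha\in A:p\cdot\alpha\in\ZZ\}$. Choose an open ball $B_p$ about $p$ so small that $(q-p)\cdot\alpha=0$ whenever $q\in B_p$ and $\alpha\in A_q$. For $q\in B_p$ we then have $A_q\subset A_p$, and
\begin{equation}\label{eq:local}
(q,u)\in\stp_\Sigma\quad\Longrightarrow\quad(q-p)\cdot u=0,
\end{equation}
because such a $u$ is a combination of elements of $A_q$.

\begin{lem}\label{lem:small}
Let $H$ be a potential with $\nabla H(S)\subset B_p$ and $H(u)<p\cdot u$ on $S$. Then $L_H$ avoids the stop, and $L_H\cong L(\ceil p)$.
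\end{lem}

\begin{proof}
On $S$ we have $(\nabla H(u)-p)\cdot u=H(u)-p\cdot u<0$, so $L_H$ avoids the stop by \eqref{eq:local}. The potentials in the statement form a convex set, so their sections are isomorphic. For small $s>0$ this set contains $p-s\rho$, which is a model for $\ceil p$.
\end{proof}

\begin{thm}\label{thm:generation}
The sections $L(\ceil p)$, for $p\in\RR^n$, generate $\cW$.
\end{thm}

\begin{proof}
Let $\cA\subset\Tw\cW$ be the subcategory they generate. If the cotangent fiber over $p$ avoids the stop, then $A_p=\emptyset$. The linear potential $p$ is then a model for $\ceil p$, so this fiber lies in $\cA$. By (W3), it remains to show that $\cocore(p,v)\in\cA$ for each smooth point $(p,v)$ of the stop. We use induction on $|A_p|$. There are no such points when $A_p=\emptyset$.

Choose $\delta>0$ so that $B_p$ has radius greater than $3\delta$, and put $q=p+\delta v$. For $0<t\le2\delta$, let $L_t$ be the section with potential $q\cdot u-t\,r(u)$. Its boundary
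\[ \partial_\infty L_t=\{(q-tu,u)\;:\;u\in S\} \]
lies over the sphere of radius $t$ about $q$, and shrinking this sphere is a positive isotopy. We follow it through three stages.

\emph{For $t>\delta$}, Lemma \ref{lem:small} shows that $L_t$ avoids the stop and is isomorphic to $L(\ceil p)$.

\emph{At $t=\delta$}, a point of the stop on $\partial_\infty L_t$ satisfies $(v-u)\cdot u=0$ by \eqref{eq:local}. So the only such point is $(p,v)$. We check that the crossing is transverse. Let $\sigma$ be the smallest cone containing $v$, and let $V$ be its span. The stop contains $(p+V^\perp)\times(\sigma\cap S)$, so its tangent space at the smooth point $(p,v)$ is $V^\perp\times(V\cap v^\perp)$. The derivative of $(t,u)\mapsto(q-tu,u)$ sends $(a,w)\in\RR\times v^\perp$ to $(-av-\delta w,w)$. If this vector is tangent to the stop, then $av+\delta w\in V\cap V^\perp$, so $a=0$ and $w=0$. The dimensions $n$ and $n-1$ are complementary, so the crossing is transverse. For $t'$ slightly less than $\delta$, (W3) now gives an exact triangle
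\begin{equation}\label{eq:triangle}
L_{t'}\to L(\ceil p)\to\cocore(p,v).
\end{equation}

\emph{For $t<\delta$}, every point $p'$ of the sphere satisfies $(p'-p)\cdot v>0$. By \eqref{eq:local}, $(p',v)$ is not in the stop. Since $(p,v)$ is, we get $A_{p'}\subsetneq A_p$. By induction, all linking disks over the open ball $\{|p'-q|<\delta\}$ lie in $\cA$. For small $t''$ we have $L_{t''}\cong L(\ceil q)$, by Lemma \ref{lem:small} applied at $q$. Applying (W3) to a small perturbation of $L_{t'}\rightsquigarrow L_{t''}$ shows that $L_{t'}\in\cA$. Then $\cocore(p,v)\in\cA$ by \eqref{eq:triangle}.
\end{proof}

\subsection{Twisting the generators}

\begin{prop}\label{prop:twist}
For every support function $G$, the sections $L(F)$ with $F\preceq G$ generate $\cW$.
\end{prop}

\begin{proof}
By (T2), choose a support function $P$ with $\ceil p+P\preceq G$ for all $p$. By Theorem \ref{thm:generation}, it suffices to show that the sections $L(\ceil p+P)$ generate $L(F+P)$ for each support function $F$. Fix models for $F$ and for the finitely many $\ceil p$ modulo $M$.

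Let $\thk_k$ be the closed $1/k$-neighborhood of $\stp_\Sigma$. A compact family of Legendrians that avoids $\stp_\Sigma$ avoids some $\thk_k$. So by (W2), each morphism group in $\cW$ is the direct limit of the corresponding groups in the $\cW(X,\thk_k)$. By the five lemma, the same holds for twisted complexes. Building $L(F)$ from the $L(\ceil p)$ takes finitely many cones and an isomorphism. Hence the $L(\ceil p)$ already generate $L(F)$ in $\cW(X,\thk_k)$ for some $k$.

Consider the map $\phi_\eps(p,u)=(p+\nabla P^\eps(u),u)$. It is an automorphism of the Liouville manifold $X$, since $\phi_\eps^*\lambda-\lambda$ is the differential of the compactly supported function $u\cdot\nabla P^\eps-P^\eps$. Let $(p,u)$ be a limit point of the sets $\phi_\eps^{-1}(\stp_\Sigma)$ as $\eps\to0$. If $u\in U_\alpha$, then $p\cdot\alpha\in\ZZ$, by the openness of $U_\alpha$ and Lemma \ref{lem:smoothing}(ii). So $(p,u)\in\stp_\Sigma$. It follows that $\stp_\Sigma\subset\phi_\eps(\thk_k)$ for small $\eps$, and (W2) gives a functor
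\[ \cW(X,\thk_k)\cong\cW(X,\phi_\eps(\thk_k))\to\cW,\qquad L_H\mapsto L_{H+P^\eps}. \]
For small $\eps$, Lemma \ref{lem:smoothing} shows that adding $P^\eps$ takes our models for $F$ and $\ceil p$ to models for $F+P$ and $\ceil p+P$. An $A_\infty$ functor preserves cones, so the claim follows.
\end{proof}

\section{The mirror equivalence}\label{sec:equivalence}

Let $\cP$ be the linear category whose objects are the support functions, with
\[ \cP(F,G)=\begin{cases}\Hom^0(\cO(F),\cO(G))&\text{if }F\preceq G,\\ 0&\text{otherwise.}\end{cases} \]
A twisted complex over $\cP$ is a complex of line bundles, so there is a tautological functor
\[ \check\Phi:\Tw\cP\to\Ddg. \]
Let $\cN$ be its kernel, the full subcategory of exact complexes. We use the $A_\infty$ quotient $\Tw\cP/\cN$. Its homotopy category is the Verdier quotient, and every functor that kills $\cN$ factors through it \cite{Dri04,LM08}.

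Koszul complexes give objects of $\cN$. Given $F$ and $G$, choose $P$ with $P\preceq0$ and $P\preceq G-F$. By (T1), the space $V=H^0(\cO(-P))$ generates $\cO(-P)$. With $d=\dim V$, the complex
\begin{equation}\label{eq:koszul}
0\to\Lambda^dV\otimes\cO(F+dP)\to\cdots\to V\otimes\cO(F+P)\to\cO(F)\to0
\end{equation}
is therefore exact. Its differentials lie in $\cP$, and $F+jP\preceq G$ for all $j\ge1$.

\begin{prop}\label{prop:recognition}
Let $\Phi:\Tw\cP\to\cC$ be an $A_\infty$ functor to a pretriangulated category. Suppose that
\begin{enumerate}
\item[(a)] $\Phi$ is an isomorphism on $\Hom(F,G)$ whenever $F\preceq G$, and
\item[(b)] for every $G$, the objects $\Phi F$ with $F\preceq G$ generate $\cC$.
\end{enumerate}
Then $\Phi$ induces a quasi-equivalence $\Tw\cP/\cN\to\cC$. These hypotheses hold for $\check\Phi$.
\end{prop}

\begin{proof}
For $\check\Phi$, condition (a) is (T1), and (b) follows from (T3) and \eqref{eq:koszul}.

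Now let $\Phi$ be any functor as in the statement. For twisted complexes, write $R\preceq E$ if every term of $R$ precedes every term of $E$. By (a) and the five lemma,
\begin{equation}\label{eq:lift}
\Hom(R,E)\xrightarrow{\ \sim\ }\Hom(\Phi R,\Phi E)\qquad\text{whenever }R\preceq E.
\end{equation}

\emph{The kernel of $\Phi$ is $\cN$.} By (b), (T2) and \eqref{eq:lift}, we have $\Phi E\cong0$ if and only if $\Hom(F,E)=0$ for all support functions $F\preceq E$. This condition does not mention $\Phi$. So $\Phi$ and $\check\Phi$ have the same kernel.

\emph{For every object $C$ of $\cC$ and every $G$, there is an $R\preceq G$ with $\Phi R\cong C$.} This holds for $C=\Phi F$, because $\Phi$ kills \eqref{eq:koszul}. By (b), it remains to check that the property passes to the cone of a morphism $C\to C'$. Choose $R'\preceq G$ representing $C'$. Then use (T2) to choose $R$ representing $C$ with $R\preceq G$ and $R\preceq R'$. By \eqref{eq:lift} the morphism lifts to $R\to R'$, and we take the cone of the lift.

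\emph{The functor induced on the quotient is fully faithful.} Let $f:\Phi E\to\Phi E'$ be a morphism. By the previous step, there are a complex $R\preceq E\oplus E'$ and an isomorphism $e:\Phi R\to\Phi E$. By \eqref{eq:lift}, $e$ and $fe$ lift to a roof $E\leftarrow R\to E'$. The left arrow has its cone in $\cN$, so this roof is a morphism of the quotient lifting $f$. Thus the functor is full.

A full exact functor that kills no nonzero object is faithful. Indeed, suppose that $f:E\to E'$ maps to zero. Then $g:E'\to\cone(f)$ maps to a split monomorphism, so by fullness some $hg$ maps to the identity. The cone of $hg$ maps to zero, so $hg$ is invertible. Since $gf=0$, we get $f=0$.
\end{proof}

\begin{thm}\label{thm:hms}
There is a quasi-equivalence $\Tw\cW\simeq\Ddg$ taking $L(F)$ to $\cO(F)$ for every support function $F$.
\end{thm}

\begin{proof}
Choose a model for each $F$. Form the $A_\infty$ category whose objects are the support functions, and whose morphism complex from $F$ to $G$ is $\hom_\cW(L(F),L(G))$ if $F\preceq G$ and zero otherwise. It inherits its operations from $\cW$, because $\preceq$ is transitive. By Proposition \ref{prop:nef}, \eqref{eq:monomials} and (T1), the map $\chi^m\mapsto c_m$ identifies $\cP$ with its cohomology category.

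This cohomology lies in degree zero, while $\mu^k$ has degree $2-k$. So a minimal model \cite[Section 1i]{Sei08} has no higher products and equals $\cP$. We obtain an $A_\infty$ functor $\cP\to\cW$ with $F\mapsto L(F)$, and hence a functor $\Phi:\Tw\cP\to\Tw\cW$. It satisfies (a) by construction and (b) by Proposition \ref{prop:twist}. Proposition \ref{prop:recognition} gives
\[ \Tw\cW\xleftarrow{\ \sim\ }\Tw\cP/\cN\xrightarrow{\ \sim\ }\Ddg, \]
and these functors send $F$ to $L(F)$ and to $\cO(F)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Applications}\label{sec:applications}

\begin{cor}\label{cor:embedding}
Let $\Delta$ be a monomial division adapted to $\Sigma$. Then $\mathcal F^s_\Delta$ is quasi-equivalent to the full subcategory of $\cW$ on the tropical Lagrangian sections.
\end{cor}

\begin{proof}
Hanlon proves that $\mathcal F^s_\Delta$ is quasi-equivalent to the full subcategory of line bundles in $\Ddg$ \cite[Proposition 3.19 and Corollary 3.41]{Han19}. Apply Theorem \ref{thm:hms}.
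\end{proof}

We can also identify the mirrors of line bundles on a toric divisor. Let $F_\alpha$ be the support function equal to $1$ on $\alpha$ and to $0$ on the rest of $A$.

\begin{cor}
Whenever $F+m\ge G$, the equivalence takes $c_m:L(F)\to L(G)$ to $\chi^m$. In particular, the cone of $c_0:L(F+F_\alpha)\to L(F)$ is mirror to $\cO(F)|_{D_\alpha}$.
\end{cor}

\begin{proof}
The first claim holds by construction when $F\preceq G$. In general, let $\psi$ be the image of $c_m$. Choose a lower bound $J$ for $F$ and $G$. By (T1) there is an $m'\in M$ with $J+m'\ge F$. Then \eqref{eq:monomials} gives $\psi\chi^{m'}=\chi^{m+m'}$, so $\psi=\chi^m$. The second claim follows because $\cO(F_\alpha)$ is the ideal sheaf of $D_\alpha$.
\end{proof}

\end{document}
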